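\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\bf The Canonical Perfect Bose Gas in Arbitrary Containers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We compare the canonical and grand-canonical perfect Bose gas for an arbitrary one-particle spectrum. We prove that, for $n$ particles, the ratio of the two mean occupation numbers of any level lies between $c_*\approx0.788$ and $C_*\approx1.213$, up to an error $O(n^{-1/2})$ which is uniform in the spectrum and the temperature. Both constants are optimal. It follows that the two ensembles have the same type of generalized Bose-Einstein condensation in every geometry. We also determine when the amounts of condensate in the individual states agree, and we show that the trace distance between the two one-particle density matrices never exceeds twice the grand-canonical ground-state occupation.
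\end{abstract}

\section{Introduction}

The shape of the container decides how the condensate of a perfect Bose gas (PBG) is shared among the one-particle states. In the grand-canonical ensemble (GCE) this is well understood. Boxes with edges $V^{\alpha_1},V^{\alpha_2},V^{\alpha_3}$ (\textit{Casimir boxes}) produce generalized Bose-Einstein condensation (BEC) of type I, II or III \cite{BL,BLP}, and more anisotropic containers can have a second critical density \cite{B,BZ}.

These results do not pass directly to the canonical ensemble (CE), because the ensembles are not strongly equivalent \cite{BP}. Pul\'e and Zagrebnov \cite{PZ} proved that for Casimir boxes the type of BEC is nevertheless the same, although the amounts of condensate in the individual states may differ. For other geometries they showed, under assumptions on the Kac distribution, that a state which is not macroscopically occupied in the GCE is not macroscopically occupied in the CE. They cautioned that the converse need not hold.

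Later work treats other families of spectra. For a fixed spectrum obeying a Weyl law, the fluctuations of the condensate were found by Chatterjee and Diaconis \cite{CD}, and its large deviations by Deuchert and Li \cite{DL}. The critical region is studied in \cite{TKK,V}. Sun \cite{S} describes the macroscopic cycles when several levels lie within $O(1/V)$ of the ground state. The closest result known to us for an \textit{arbitrary} spectrum is due to Deuchert, Seiringer and Yngvason \cite[Appendix A]{DSY}, see also \cite[Lemma B.1]{DR}. It is the one-sided bound $n_k\le(40/1.8)\,\nu_k$, where $n_k$ and $\nu_k$ are the mean occupation numbers of level $k$ in the CE and the GCE. Trace-norm comparisons for the harmonic trap and the torus are given in the appendices of \cite{DSY,DS}.

Our purpose is to find the optimal comparison in both directions. The main result is that for every spectrum, temperature, particle number $n$ and level $k$,
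\begin{equation}\label{main}
\max\Big\{\frac12,\;c_*-\frac{2}{\sqrt n}\Big\}\;\le\;\frac{n_k}{\nu_k}\;\le\;
\min\Big\{2,\;C_*+\frac{24}{\sqrt n}\Big\}.
\end{equation}
The constants $c_*\approx0.788$ and $C_*\approx1.213$ are defined in (\ref{const}). Neither can be improved, even for macroscopically occupied states of Dirichlet Laplacians in $\RR^3$. Thus the theorem of \cite{PZ} on the type of BEC holds in every geometry, and the converse mentioned above is always true. We also prove that
\[
\sum_k|n_k-\nu_k|\le2\nu_1,
\]
and we find the exact order of this sum for all Casimir boxes above the critical density.

Several of our tools come from queueing theory, where the CE and the GCE appear as closed and open networks. They are the concavity of the throughput \cite{DEGS,SY}, the mean-value recursion \cite{RL}, and the comparison of open and closed throughputs \cite{W}. We also use the sign-change criterion of Karlin and Novikoff \cite{KN}. Short proofs of these are included. The new step is to use them to reduce an arbitrary spectrum to two extremal systems: two levels for $C_*$, and one level coupled to a Poisson reservoir for $c_*$.

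The paper is organized as follows. Section 2 contains the facts about the GCE which we need. Section 3 begins with some general identities for the CE. Its subsections treat the lower bound, the upper bound, the fluctuations, generalized BEC and the Casimir boxes. The results are discussed in Section 4.

We now fix the setting. The one-particle Hamiltonian has at least two eigenvalues $E_1\le E_2\le\dots$, listed with multiplicity, and $\sum_ke^{-\beta E_k}<\infty$. Nothing else is assumed. For an integer $n\ge1$ let $\mu<E_1$ be the root of
\begin{equation}
\sum_k\nu_k=n,\qquad \nu_k:=\frac{q_k}{1-q_k},\qquad q_k:=e^{-\beta(E_k-\mu)}.
\end{equation}
In the GCE, denoted by $\PP$ and $\EE$, the occupation numbers $N_k$ are independent and $\PP(N_k=m)=(1-q_k)q_k^m$ for $m\in\NN_0$. They have means $\nu_k$ and variances $v_k:=\nu_k(1+\nu_k)$. Put $N:=\sum_kN_k$ and $p(j):=\PP(N=j)$. The CE is the measure $\PP(\,\cdot\mid N=n)$, and $n_k:=\EE(N_k\mid N=n)$. The two one-particle density matrices are diagonal in the same basis, so their trace distance is $\sum_k|n_k-\nu_k|$. We write
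\begin{equation}
Y:=\sum_{k\ge2}(N_k-\nu_k),\qquad \tau^2:=\EE Y^2=\sum_{k\ge2}v_k .
\end{equation}

Let $\psi(s)$ be the mean of the probability density proportional to $e^{st-t^2/2}$ on $t>0$. Let $\chi(b)$ be the mean of the one proportional to $e^{-(1-1/b)t}$ on $0<t<1+b$. Explicitly,
\[
\psi(s)=s+\frac{e^{-s^2/2}}{\int_{-\infty}^se^{-t^2/2}dt},\qquad
\chi(b)=\frac{b}{b-1}-\frac{b+1}{e^{b-1/b}-1},\quad \chi(1)=1 .
\]
The constants in (\ref{main}) are
\begin{equation}\label{const}
c_*:=\inf_{\theta>0}\frac{\psi(\theta-1/\theta)}{\theta},\qquad C_*:=\sup_{b>0}\chi(b).
\end{equation}

In the \textit{thermodynamic limit} the spectrum depends on the volume $V\to\infty$ in any way whatever, $\beta$ is fixed and $n/V\to\rho\in(0,\infty)$. A level is \textit{macroscopically occupied} if its mean occupation is not $o(V)$. The \textit{generalized condensate} is the density in the levels with $E_k-E_1<\eta$, in the limit $V\to\infty$ followed by $\eta\downarrow0$. As in \cite{BL,BLP}, a non-zero generalized condensate is of type I, II or III according as the number of macroscopically occupied levels is finite and positive, infinite, or zero.

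\medskip\noindent{\bf Remark 1.1}\ \ The decimal values of $c_*$ and $C_*$ are numerical evaluations, attained near $\theta=1.3$ and $b=3.8$. The proofs use only $c_*\le\psi(0)<1$ and $6/5<\chi(4)\le C_*\le2$. The last inequality holds because $\chi(b)\le1+b$ for $b\le1$, and $\chi(b)\le\min\{(1+b)/2,\,b/(b-1)\}$ for $b>1$.

\section{Occupation Numbers of the Perfect Bose Gas in the Grand-Canonical Ensemble}

The monotonicity in the first lemma is the log-concavity of the canonical partition function \cite{LPZ}. The concavity is the result of \cite{DEGS,SY}.

\begin{lemma}\label{conc}
Let $f$ be the distribution in the GCE of the number of particles in a non-empty set of levels. Then $z_f(j):=f(j-1)/f(j)$ is non-decreasing and concave on $\NN_0$, with $z_f(0)=0$.
\end{lemma}

\begin{proof}
For a single level $z_f$ is constant on $j\ge1$, and the claim is clear. Suppose it holds for $f$, and add a level with parameter $q$. The new distribution satisfies $\tilde f(j)=(1-q)f(j)+q\tilde f(j-1)$. Put $y_j:=qz_{\tilde f}(j)\in[0,1)$, $\zeta_j:=qz_f(j)$, $\Delta_j:=y_j-y_{j-1}$ and $h(y):=y/(1-y)$. For $j\ge1$ the recursion gives
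\[
\zeta_j=h(y_j)(1-y_{j-1})=y_j+h(y_j)\Delta_j .
\]
The first equality shows by induction that $y_j$ is non-decreasing. Put $\Delta_0:=\Delta_1$. Since $y_0=0$, the last expression equals $\zeta_j$ for $j=0$ too.

If $y$ is not concave, let $j\ge1$ be the first index with $\Delta_{j+1}>\Delta_j$. Then $\Delta_{j-1}\ge\Delta_j\ge0$. As $h$ is increasing and convex,
\[
\zeta_{j+1}-2\zeta_j+\zeta_{j-1}>\Delta_j\big[h(y_j+\Delta_j)-2h(y_j)+h(y_j-\Delta_j)\big]\ge0,
\]
a contradiction. Infinite sets of levels are obtained by pointwise limits.
\end{proof}

We say that a sequence \textit{has the signs} $+,-,+$ if it takes these strict signs at three increasing arguments. The next lemma is the criterion of \cite{KN}.

\begin{lemma}\label{cut}
Let $u,v$ be probability distributions on $\NN_0$ with the same mean, and let $u$ have finite support.
\begin{enumerate}
\item If $u\ne v$, then $u-v$ changes sign at least twice.
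\item If $u-v$ does not have the signs $+,-,+$, then $\sum\phi u\le\sum\phi v$ for every convex $\phi$.
\item If $u$ is log-concave with support $\{0,\dots,L\}$ and $v$ is geometric, then part 2 applies. If moreover $L\ge1$, then $u(0)<v(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $u\neq v$. We have $\sum\ell\,(u-v)=0$ for every affine $\ell$. With at most one sign change we could choose $\ell$ to make this sum positive, which proves part 1.

For part 2, let $\ell$ agree with $\phi$ at the first and last points where $u>v$. If these coincide, take a supporting line there. Then $(\phi-\ell)(u-v)\le0$ term by term.

In part 3 the ratio $u/v$ is log-concave, hence unimodal, so the signs $+,-,+$ are excluded. By part 1 the signs $-,+,-$ occur, and unimodality gives $u(0)<v(0)$.
\end{proof}

The cumulants of a geometric variable of mean $\nu$ satisfy $\mathfrak c_{r+1}=\nu(1+\nu)\,d\mathfrak c_r/d\nu$. Hence for $r\ge2$
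\begin{equation}\label{cum}
0\le\mathfrak c_r(N_k)\le C_r\,v_k(1+\nu_k)^{r-2},
\end{equation}
and $\mathfrak c_r$ is a polynomial in $\nu$ with leading term $(r-1)!\,\nu^r$. Below, $e_2,e_3,\dots$ are exponential variables of mean one and $Z$ is standard normal, all independent.

\begin{lemma}\label{limit}
Consider a sequence of systems with $\tau\to\infty$ and $\nu_k/\tau\to b_k$ for each $k\ge2$. Then in the GCE $(Y,N_2,N_3,\dots)/\tau$ converges to $(W,b_2e_2,b_3e_3,\dots)$, in finite-dimensional distributions and with all moments, where
\[
W:=\sum_{k\ge2}b_k(e_k-1)+\Big(1-\sum_{k\ge2}b_k^2\Big)^{1/2}Z .
\]
\end{lemma}

\begin{proof}
We have $\nu_{K+1}\le\tau/\sqrt K$. By (\ref{cum}), the levels $k>K$ therefore contribute at most $C_r(\tau^{-1}+K^{-1/2})^{r-2}$ to the $r$-th cumulant of $Y/\tau$. For $r\ge3$ this cumulant thus tends to $(r-1)!\sum b_k^r$, and the variance is one. These are the cumulants of $W$, which has an exponential moment and is determined by them. The joint statement follows by independence, on applying the same argument to $Y$ with finitely many terms removed.
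\end{proof}

A Casimir box has $\alpha_1\ge\alpha_2\ge\alpha_3>0$ with $\sum\alpha_i=1$. The Dirichlet eigenvalues of $-\Delta/2$ are $\frac{\pi^2}{2}\sum_ij_i^2V^{-2\alpha_i}$ with $j_i\ge1$, and the critical density is $\rho_c=\zeta(3/2)(2\pi\beta)^{-3/2}$. We use the following result only in Section 3.5.

\begin{proposition}\label{BLprop}
{\rm(\cite{BL}; see also \cite[Section 2]{PZ})} In a Casimir box at density $\rho>\rho_c$ we have $\nu_1\asymp V$ if $\alpha_1\le1/2$, and $\nu_1\asymp V^{2-2\alpha_1}$ if $\alpha_1>1/2$.
\end{proposition}

\section{Occupation Numbers, Fluctuations and Generalized Condensation in the Canonical Ensemble}

We start with results which are used throughout the section. Put $P_m:=p(n-m)/p(n)$. Since the geometric distribution has no memory,
\begin{equation}\label{tail}
\PP(N_k\ge m\mid N=n)=q_k^mP_m ,
\end{equation}
which is a form of the basic identity of \cite{BP}. Summing over $m\geq1$ gives $n_k=\nu_kR(q_k)$, where
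\begin{equation}\label{R}
R(q):=(1-q)\sum_{m\ge1}q^{m-1}P_m=1+\sum_{m\ge0}q^m(P_{m+1}-P_m).
\end{equation}
Let $n_k'$ be the canonical mean occupation with $n-1$ particles, and define
\[
d_k:=n_k-n_k',\qquad z:=z_p(n)=P_1,\qquad \eps:=1-1/z .
\]

\begin{lemma}\label{ident}
We have $d_k\ge0$, $\sum_kd_k=1$ and
\begin{equation}\label{id}
n_k-\nu_k=\eps(1+\nu_k)n_k-\nu_kd_k,\qquad
0\le\eps\le\min\Big\{\frac1{1+\nu_1},\frac1{\sqrt n}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{conc}, $p(j-m)/p(j)$ is non-decreasing in $j$. So (\ref{tail}) gives $d_k\ge0$, as in \cite[Theorem 3.1]{PZ}, and clearly $\sum d_k=1$. It also gives the recursion of \cite{RL},
\begin{equation}\label{mva}
n_k=q_kz\,(1+n_k').
\end{equation}
Multiplying by $(1+\nu_k)/z$ and rearranging, we get the identity in (\ref{id}).

Next, $\EE z_p(N)=\sum_jp(j-1)=1$ and $\EE N=n$. Jensen's inequality gives $z\ge1$ (cf.\ \cite{W}), that is, $\eps\ge0$. By (\ref{tail}), $q_1z\le1$, that is, $\eps\le1/(1+\nu_1)$. Summing the identity over $k$ gives $\eps n\le\sum\nu_kd_k\le\nu_1$. Hence $\eps^2n\le\eps\nu_1\le1$.
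\end{proof}

When one level $k$ is fixed we write $\nu:=\nu_k$, $q:=q_k$ and $M:=n_k$. Let $f$ be the distribution of $N-N_k$, and put
\[
w(m):=(1-q)q^mf(n-m)/p(n),\qquad \phi(m):=(m-\nu)q^{-m},\qquad m\in\ZZ .
\]
On $\NN_0$, $w$ is the canonical distribution of $N_k$, with mean $M\in(0,n)$. The values at negative $m$ will be essential for the optimal constants. By Lemma \ref{conc}, $w$ is log-concave, and it is positive exactly for $m\le n$. Since $f$ has mean $n-\nu$,
\begin{equation}\label{balance}
\sum_{m\in\ZZ}\phi(m)w(m)=0 .
\end{equation}
The function $\phi$ is negative for $m\le0$. It is convex on $\NN_0$, because $\phi(m+1)-\phi(m)=(m+1)q^{-m}/\nu$.

\begin{theorem}\label{basic}
For every spectrum, every $\beta$ and every $n\ge1$:
\begin{enumerate}
\item $\sum_{k\le K}n_k\le\sum_{k\le K}\nu_k$ for all $K$;
\item $\nu_k/2\le n_k\le2\nu_k$ for all $k$;
\item $\displaystyle\sum_k|n_k-\nu_k|\le\min\Big\{2\nu_1,\frac{4\tau^2}{1+\nu_1}\Big\}\le\sqrt8\,\tau$.
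\end{enumerate}
\end{theorem}

\begin{proof}
1. By log-concavity there is an $m_0$ such that $P_{m+1}-P_m$ is non-negative for $m<m_0$ and non-positive for $m\ge m_0$. By (\ref{R}), $q^{-m_0}(R(q)-1)$ is non-increasing on $(0,1)$. So $R(q)>1$ implies $R(q')>1$ for all $q'\le q$. The partial sums of $n_k-\nu_k$ therefore first decrease and then increase to zero, which proves part 1. In particular $R(q_1)\le1$, and hence $R\le1$ on $[q_1,1)$.

2. Put $t:=\eps(1+\nu)$. By (\ref{id}), $(1-t)M\le\nu$, which proves the upper bound when $t\le1/2$. If $t>1/2$, we use that $q\le q_1\le1-\eps<1$ and that $R(q)/(1-q)$ is non-decreasing. These give $(1+\nu)R(q)\le R(1-\eps)/\eps\le1/\eps$, so $R(q)\le1/t<2$.

For the lower bound, let $w'$ be the canonical distribution of $N_k$ with $n-1$ particles. It is proportional to $w(m+1)$, so $\sum_{m\ge0}\phi(m+1)w'(m)\ge0$ by (\ref{balance}). Put $r:=n_k'/(1+n_k')$. Lemma \ref{cut}(3) gives
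\[
\sum_{m\ge0}(m+1-\nu)(r/q)^m\ge0 .
\]
Thus either $r\ge q$ or $(1-r/q)^{-1}\ge\nu$. In both cases $r\ge(\nu-1)/(\nu+1)$, that is, $1+n_k'\ge(1+\nu)/2$. Now (\ref{mva}) and $z\ge1$ give $M\ge\nu/2$.

3. The positive and negative parts of $n_k-\nu_k$ have the same sum. By (\ref{id}) the negative parts sum to at most $\sum\nu_kd_k\le\nu_1$. Since $n_1\le\nu_1$, the positive parts sum to at most $\eps\sum_{k\ge2}(1+\nu_k)n_k\le2\tau^2/(1+\nu_1)$. Finally, the minimum of two numbers is at most their geometric mean.
\end{proof}

\subsection{The optimal lower bound}

\begin{theorem}\label{lower}
For every spectrum, every $\beta$, every $n\ge1$ and every $k$,
\[
n_k\ge(c_*-2/\sqrt n)\,\nu_k .
\]
\end{theorem}

By Theorem \ref{basic} we may assume $n>16$. For real $x\ge n$ and $A>0$ define $g=g_{x,A}$ on $\ZZ$ by
\begin{equation}\label{g}
A\,g(m+1)=(x-m)_+\,g(m),\qquad\sum_{m\ge0}g(m)=1,
\end{equation}
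and let $\mathcal M(x,A):=\sum_{m\ge0}mg(m)$. For integer $x$, this is the form which $w$ takes when $f$ is a shifted Poisson distribution. The first lemma reduces the problem to this family, and the second solves it there.

\begin{lemma}\label{reduce}
There are $x\ge n$ and $A>0$ such that $\mathcal M(x,A)=M$ and $Aq\le x+1-\nu$.
\end{lemma}

\begin{proof}
Put $u:=w/g$ on $m\le n$. For $m<n$ the difference $u(m+1)-u(m)$ has the sign of
\[
D(m):=qz_f(n-m)-(x-m)/A .
\]
By Lemma \ref{conc}, $D$ is concave on $m\le n$. Therefore:
\begin{quote}
$(*)$ As $m$ increases, $u$ cannot rise, then fall, then rise again. If $x=n$, so that $D(n)=0$, it cannot even rise and then fall.
\end{quote}

We first choose $x$ and $A$. The function $\mathcal M$ is continuous, and it decreases strictly from $\lceil x\rceil$ to $0$ as $A$ increases. So $\mathcal M(x,A)=M$ defines a continuous function $A(x)$. Write $g_x:=g_{x,A(x)}$.

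If $g_n(0)>w(0)$, then by Lemma \ref{cut}(1) the difference $w-g_n$ has the signs $-,+,-$ on $\{0,\dots,n\}$. This contradicts $(*)$, so $g_n(0)\le w(0)$.

For fixed $r\in(0,1)$ and $A=x/r$, the ratios $g(m)/g(0)$, $m\geq0$, increase to $r^m$ as $x\to\infty$. Hence $\mathcal M(x,x/r)\to r/(1-r)$. By monotonicity $x/A(x)\to M/(1+M)$, and so $g_x(0)\to1/(1+M)$. This limit exceeds $w(0)$ by Lemma \ref{cut}(3). Thus there is an $x\ge n$ with $g_x(0)=w(0)$. We fix this $x$ and take $g=g_x$.

Since $u(0)=1$, property $(*)$ prevents $w-g$ from having the signs $+,-,+$ on $\NN_0$. By Lemma \ref{cut}(2),
\begin{equation}\label{pos}
\sum_{m\ge0}\phi(m)w(m)\le\sum_{m\ge0}\phi(m)g(m).
\end{equation}

We claim that $w\ge g$ for $m<0$. If $w\ne g$ on $\NN_0$, then $w-g$ has the signs $-,+,-$ there. So $u$ falls and then rises to the right of $0$, and by $(*)$ it cannot rise to the left of $0$. If $w=g$ on $\NN_0$, then $D(0)=D(1)=0$, and concavity gives $D\le0$ for $m<0$. In either case $u(m)\ge u(0)=1$ for $m<0$, as claimed.

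As $\phi<0$ for $m<0$, the claim together with (\ref{pos}) and (\ref{balance}) gives $\sum_{m\in\ZZ}\phi g\ge0$. In other words, $m$ has mean at least $\nu$ under the probability distribution on $\ZZ$ proportional to $q^{-m}g(m)$. By (\ref{g}), $(x-m)_+$ has mean $Aq$ under this distribution. On its support $(x-m)_+\le x+1-m$, and the lemma follows.
\end{proof}

\begin{lemma}\label{riccati}
Let $x>16$, $A>0$, $\delta:=(x+1)^{-1/2}$ and $s:=\delta(x-A)$. Then
\[
\mathcal M(x,A)>(1-2\delta)\,\psi(s)/\delta .
\]
\end{lemma}

\begin{proof}
Fix $x$. The quantity $-A\,\partial_A\mathcal M$ is the variance of $g$ on $\NN_0$. By (\ref{g}),
\[
A\mathcal M=\sum_{m\ge0}(m+1)(x-m)_+\,g(m)\ge\sum_{m\ge0}(m+1)(x-m)g(m).
\]
This is a lower bound for the second moment, and it yields
\begin{equation}\label{ric}
-A\,\partial_A\mathcal M\ge\Phi(\mathcal M),\qquad \Phi(y):=x+(x-A-1)y-y^2 .
\end{equation}

The derivative $\psi'$ is the variance of the density defining $\psi$, and integration by parts gives $\psi'=1+s\psi-\psi^2$. For $s<0$ this shows $\psi'\le1$. For $s<0$ the density is also stochastically smaller than the exponential one of rate $|s|$, so $\psi'\le2/s^2$. Hence $-s\psi'(s)\le\sqrt2$ for all real $s$.

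Put $\omega:=1-2\delta$ and $B(A):=\omega\psi(s)/\delta$. Since $\delta^2A\le1-\delta s$,
\[
-\delta^2AB'(A)\le\omega(1-\delta s)\psi'\le\omega\psi'+\sqrt2\,\delta .
\]
On the other hand $\delta<1/4$ and $2\psi^2-\psi\ge-1/8$, so
\[
\delta^2\Phi(B)=\omega\psi'+\delta\big[2-\delta+\omega(2\psi^2-\psi)\big]\ge\omega\psi'+\tfrac{13}{8}\,\delta .
\]
Thus $-AB'<\Phi(B)$ for all $A>0$.

As $A\to\infty$ we have $\mathcal M\sim x/A$. Also $B\sim\omega(x+1)/A$, because $\psi(s)\sim1/|s|$ as $s\to-\infty$. Since $\omega(x+1)<x$, it follows that $\mathcal M>B$ for large $A$. Suppose that $\mathcal M=B$ somewhere. At the largest such $A$ we would have $\partial_A(\mathcal M-B)\ge0$. But (\ref{ric}) and $-AB'<\Phi(B)$ give $\partial_A(\mathcal M-B)<0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $x$ and $A$ from Lemma \ref{reduce}. Since $q=\nu/(1+\nu)$, the inequality $Aq\le x+1-\nu$ reads $(\delta\nu)^2-s\,\delta\nu-1\le0$. Hence $\delta\nu\le\theta$, where $\theta>0$ solves $\theta-1/\theta=s$. By Lemma \ref{riccati} and (\ref{const}),
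\[
M\ge(1-2\delta)\,c_*\theta/\delta\ge(1-2\delta)\,c_*\nu .
\]
It remains to note that $\delta<n^{-1/2}$ and $c_*<1$.
\end{proof}

\subsection{The optimal upper bound}

\begin{theorem}\label{upper}
For every spectrum, every $\beta$, every $n\ge1$ and every $k$,
\[
n_k\le C_*\nu_k+3\qquad\mbox{and}\qquad n_k\le(C_*+24/\sqrt n)\,\nu_k .
\]
\end{theorem}

\begin{proof}
This time we compare $w$ with a truncated geometric sequence. For $r\ge r_0:=1-w(0)$ consider the distribution function
\[
G_r(m):=\min\{1,\;w(0)(1+r+\dots+r^m)\},\qquad m\in\NN_0 .
\]
Its mean $\sum_m(1-G_r(m))$ is continuous in $r$ by dominated convergence. At $r_0$ the mean is $1/w(0)-1$, which exceeds $M$ by Lemma \ref{cut}(3). Put $r_1:=w(1)/w(0)$. Log-concavity gives
\begin{equation}\label{tangent}
w(m)\le w(0)r_1^m,\qquad m\in\ZZ .
\end{equation}
So $G_{r_1}$ lies above the distribution function of $w$. It follows that $r_1>r_0$ and that the mean at $r_1$ is at most $M$.

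Choose $r\in(r_0,r_1]$ for which the mean is $M$, and let $g$ now denote the corresponding distribution. For some $K\ge1$ we have $g(m)=w(0)r^m$ for $0\le m<K$, $0<g(K)\le w(0)r^K$, and $g(m)=0$ for $m>K$. Extend $g$ to $m<0$ by $g(m):=w(0)r^m$. Then $g\ge w$ for $m<0$, by (\ref{tangent}).

Suppose that $g-w$ had the signs $+,-,+$ at $0\le m_1<m_2<m_3$. Then $m_2<K$. The log-concave sequence $w(m)/(w(0)r^m)$ would equal $1$ at $0$, be less than $1$ at $m_1$ and exceed $1$ at $m_2$, which is impossible. So Lemma \ref{cut}(2) gives $\sum_{m\ge0}\phi g\le\sum_{m\ge0}\phi w$. Adding the terms with $m<0$ and using (\ref{balance}), we get
\begin{equation}\label{neg}
\sum_{m\in\ZZ}(m-\nu)q^{-m}g(m)\le0 .
\end{equation}

Raising $g(K)$ to $w(0)r^K$ and renormalizing can only increase the mean on $\NN_0$. So $M$ is at most the mean of the distribution proportional to $r^m$ on $\{0,\dots,K\}$. If $r\le q$, this gives $M\le\nu$.

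Suppose $r>q$ and put $b:=q/(r-q)$. The weights $q^{-m}g(m)$ restricted to $m\le K-1$ have mean $K-1-b$, and the term $m=K$ only increases it. Hence (\ref{neg}) gives $K\le\nu+b+1$. Define $\tilde\nu$ and $\tilde b$ by $q=e^{-1/\tilde\nu}$ and $q/r=e^{-1/\tilde b}$. Then $\nu\le\tilde\nu\le\nu+\frac12$ and $b\le\tilde b$, so $K+1\le\tilde\nu+\tilde b+2$.

Let $H(L)$ be the mean of the density proportional to $r^t$ on $[0,L]$. Taking integer parts shows that $M\le H(K+1)$. Both $H(L)$ and $L-H(L)$ are increasing, the latter being the mean for the weight $r^{-t}$. Therefore
\[
M\le H(\tilde\nu+\tilde b)+2=\tilde\nu\,\chi(\tilde b/\tilde\nu)+2\le C_*(\nu+\tfrac12)+2\le C_*\nu+3 .
\]

We turn to the second inequality. If $\sqrt n\le30$ it follows from $M\le2\nu$. Let $\sqrt n>30$. If $1+\nu\le\sqrt n/6$, then (\ref{id}) gives $M\le6\nu/5\le C_*\nu$. Otherwise $\nu>2\sqrt n/15$, so $3<24\nu/\sqrt n$ and the first inequality applies.
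\end{proof}

Theorems \ref{basic}, \ref{lower} and \ref{upper} together prove (\ref{main}). Optimality is shown in Theorem \ref{optimal}.

\subsection{Fluctuations}

For a general spectrum the ratio $\tau/\nu_1$ takes over the role of the exponent $\alpha_1$ in \cite{PZ}. Parts 1 and 2 below use the ground state as a reservoir, as in \cite{BP,CD}. Part 3 uses a local central limit theorem, a method applied to closed networks in \cite{FL}.

\begin{theorem}\label{fluct}
Consider any sequence of spectra and temperatures with $n\to\infty$ and $\tau/\nu_1\to\kappa\in[0,\infty]$.
\begin{enumerate}
\item If $\kappa=0$, the total variation distance between the laws of $(N_k)_{k\ge2}$ in the two ensembles tends to zero. If also $\tau\to\infty$, then $\nu_1-n_1\sim\tau^2/\nu_1$.
\item If $\kappa<\infty$ and the hypotheses of Lemma \ref{limit} hold, then in the CE $(N_1-\nu_1,N_2,N_3,\dots)/\tau$ converges in finite-dimensional distributions and with all moments. The limit is the law of $(-W,b_2e_2,b_3e_3,\dots)$ reweighted by a density proportional to $e^{\kappa W}\mathbf 1_{\{\kappa W\le1\}}$.
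\item If $\kappa=\infty$, the total variation distance between the two joint laws of any bounded number of occupation numbers tends to zero. Moreover, uniformly in $k$,
\begin{equation}\label{edge}
n_k-\nu_k=\frac{v_k}{\tau^2}\big(\bar\nu-\nu_k+o(\nu_1)\big),\qquad
\bar\nu:=\frac{\sum_jv_j\nu_j}{\sum_jv_j}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
In the CE we have $N_1=\nu_1-Y$. The canonical law of $(N_k)_{k\ge2}$ therefore has density $F/\EE F$ with respect to the grand-canonical one, where
\[
F:=e^{\lambda Y}\mathbf 1_{\{Y\le\nu_1\}},\qquad\lambda:=\ln(1+1/\nu_1),\qquad 0\le F\le e .
\]
If $\kappa<\infty$, the inequality $n\le\nu_1+\tau^2$ forces $\nu_1\to\infty$, and so $\lambda\tau\to\kappa$. Part 2 now follows from Lemma \ref{limit}, since $W$ has no atoms and is negative with positive probability.

For $\nu_1\ge1$ we have $|F-1-\lambda Y|\le C\lambda^2Y^2$ with an absolute constant $C$. If $\kappa=0$ this gives $\EE|F-1|\to0$. If also $\tau\to\infty$, then $\EE|Y|^3=O(\tau^3)$ by (\ref{cum}), and so $\EE YF=\lambda\tau^2+O(\lambda^2\tau^3)$. Since $\nu_1-n_1=\EE YF/\EE F$, part 1 follows.

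Let $\kappa=\infty$. Then $\tau\to\infty$ and $1+\nu_1=o(\tau)$. Let $X$ be $N$ with a bounded number of terms, possibly none, removed. It has mean $n+o(\tau)$ and variance $\tau^2(1+o(1))$, and it is asymptotically normal by (\ref{cum}). Eventually every $v_k\le\tau^2/8$, while the $v_k$ occurring in $X$ sum to at least $\tau^2/2$. Concavity of the logarithm then gives
\[
|\EE e^{itX}|=\prod_k\big(1+4v_k\sin^2(t/2)\big)^{-1/2}\le\big(1+\tfrac12\tau^2\sin^2(t/2)\big)^{-2}.
\]
By Fourier inversion and dominated convergence, $\tau\PP(X=j)\to(2\pi)^{-1/2}$ whenever $j=n+o(\tau)$. The canonical law of the removed terms has density $\PP(X=n-i)/p(n)$ with respect to the grand-canonical one, where $i$ is their sum. This density tends to one in probability, which proves the first assertion of part 3.

The same bound allows us to insert the factor $-4\sin^2(t/2)$ in the inversion formula for $X=N$. Hence $\tau^2(P_{m+1}-2P_m+P_{m-1})$ is bounded uniformly in $m$, and it tends to $-1$ for $m=o(\tau)$. We substitute this into (\ref{R}), using $P_1-P_0=z-1$. The weights $mq_k^m$ have total mass $v_k$ and mean $1+2\nu_k=o(\tau)$. Therefore, uniformly in $k$,
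\[
n_k-\nu_k=v_k\big[z-1-(1+o(1))\,\nu_k/\tau^2\big].
\]
Summing over $k$ gives $z-1=(1+o(1))\bar\nu/\tau^2$, and (\ref{edge}) follows.
\end{proof}

\subsection{Generalized condensation in arbitrary containers}

\begin{theorem}\label{type}
In any thermodynamic limit the CE and the GCE have the same generalized condensate and the same macroscopically occupied levels. In particular they have the same type of BEC.

Suppose further that $\nu_k/V\to a_k$ for each $k$, as is always true along a subsequence. Then in the CE $(N_k/V)_{k\ge1}$ converges in finite-dimensional distributions to a sequence $(X_k)$. The limits $\rho_k:=\lim n_k/V$ exist, and:
\begin{enumerate}
\item $c_*a_k\le\rho_k\le C_*a_k$ for all $k$;
\item $\sum_kX_k=\sum_ka_k$ almost surely;
\item $(X_k)$ is non-random if and only if $a_2=0$;
\item $\rho_k=a_k$ for all $k$ if and only if all the non-zero $a_k$ are equal.
\end{enumerate}
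\end{theorem}

\begin{proof}
The statement about macroscopic occupation follows from Theorem \ref{basic}(2). If $E_k-E_1\ge\eta$, then $\nu_k\le c_\eta:=(e^{\beta\eta}-1)^{-1}$. By (\ref{id}),
\[
\sum_{E_k-E_1\ge\eta}|n_k-\nu_k|\le(1+c_\eta)\sqrt n+c_\eta=o(V).
\]
Since $\sum n_k=\sum\nu_k$, the generalized condensates agree.

Now let $\nu_k/V\to a_k$. Since $\sum_{k>K}\nu_k^2\le n^2/K$, we have $\tau^2/V^2\to\sum_{k\ge2}a_k^2$.

Suppose $a_2=0$. Theorem \ref{basic}(2) shows that $N_k/V\to0$ in the CE whenever $a_k=0$. If $a_1>0$ then $\kappa=0$, and Theorem \ref{fluct}(1) shows that $N_1/V\to a_1$. So $X_k=a_k$ for all $k$.

Suppose $a_2>0$. Then Theorem \ref{fluct}(2) applies, and $W$ has no Gaussian term. The limit is the law of
\begin{equation}\label{law}
X_k=a_ke_k\quad(k\ge2),\qquad X_1=a_1-\sum_{k\ge2}a_k(e_k-1),
\end{equation}
reweighted by a density proportional to $e^{-X_1/a_1}\mathbf 1_{\{X_1\ge0\}}$. Each $X_k$ with $a_k>0$ then has a continuous distribution. This proves parts 2 and 3. The means converge because $N_k/V$ is bounded, and part 1 follows from (\ref{main}).

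For part 4 we may assume $a_2>0$. By (\ref{tail}) the limit $Q(t):=\lim P_{\lfloor tV\rfloor}$ exists for $t\ge0$. If $a_k>0$, then $X_k$ exceeds $t$ with probability $e^{-t/a_k}Q(t)$, so
\[
\rho_k-a_k=\int_0^\infty e^{-t/a_k}\,(Q(t)-1)\,dt .
\]
The function $Q$ is log-concave, $Q(0)=1$, and $Q(t)=0$ for $t>\rho$. So there is a $t_0\geq0$ with $Q\ge1$ on $[0,t_0)$ and $Q<1$ on $(t_0,\infty)$. Consequently
\[
a\mapsto\int_0^\infty e^{-(t-t_0)/a}\,(Q(t)-1)\,dt
\]
is strictly decreasing, and $\rho_k=a_k$ can hold for at most one positive value of $a_k$. Conversely, if the non-zero $a_k$ are all equal, then so are the corresponding $\rho_k$, and part 2 gives $\rho_k=a_k$.
\end{proof}

\noindent{\bf Remark:}\ \ The law (\ref{law}) is that of independent exponential variables conditioned on their sum. It is the counterpart for occupation numbers of the conditioned cycle process in \cite{S}.

\begin{theorem}\label{optimal}
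Consider thermodynamic limits for $-\Delta/2$ with Dirichlet boundary conditions on finite unions of disjoint cubes in $\RR^3$. Over all such limits and all levels with $a_k>0$, the infimum of $\rho_k/a_k$ is $c_*$ and the supremum is $C_*$. In particular neither constant in (\ref{main}) can be improved.
\end{theorem}

\begin{proof}
We first show that every finite list $a_1\ge\dots\ge a_J>0$ occurs. Take $J$ disjoint cubes of total volume $V$, with ground-state energies $E_1+(a_j^{-1}-a_1^{-1})/(\beta V)$. Their edges are $(V/J)^{1/3}(1+o(1))$. Let $\rho:=\rho_c+\sum a_j$.

At $\mu=E_1-t/(\beta V)$ with $t>0$, the excited states of the cubes carry the limiting density $\rho_c$, by the usual Riemann sum for a cube, and each holds $O(V^{2/3})$ particles. The $J$ ground states carry the limiting density $\sum_j(t+a_j^{-1}-a_1^{-1})^{-1}$. This is strictly decreasing in $t$ and equals $\rho-\rho_c$ at $t=1/a_1$. Hence $\nu_j/V\to a_j$ for $j\le J$, and $\nu_j/V\to0$ for $j>J$.

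Take $J=2$ with the values $1$ and $b$. By (\ref{law}), the limiting density in the level with $a_k=1$ has distribution proportional to $e^{-(1-1/b)t}dt$ on $[0,1+b]$. So $\rho_k/a_k=\chi(b)$.

Next take $a_1=\theta$ and $a_2=\dots=a_J=(J-1)^{-1/2}$, with $J$ large. Before reweighting, $X_1$ converges as $J\to\infty$ to a normal variable of mean $\theta$ and variance one. The functions $e^{-t/\theta}$ and $te^{-t/\theta}$ are bounded on $t\ge0$. So $\rho_1$ tends to the mean of the density proportional to $e^{-t/\theta-(t-\theta)^2/2}$ on $t>0$, and $\rho_1/a_1\to\psi(\theta-1/\theta)/\theta$.

Since $b$ and $\theta$ are arbitrary, the result follows from Theorem \ref{type}(1).
\end{proof}

\subsection{Casimir boxes}

\begin{corollary}
In a Casimir box at density $\rho>\rho_c$,
\[
\sum_k|n_k-\nu_k|\asymp
\begin{cases}
V^{4\alpha_1-1},&\mbox{if }\alpha_1\le1/2,\\
V^{2-2\alpha_1},&\mbox{if }\alpha_1\ge1/2.
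\end{cases}
\]
\end{corollary}

\begin{proof}
We use Proposition \ref{BLprop} in each case.

Let $\alpha_1<1/2$. We have $v_k\le[\beta(E_k-E_1)]^{-2}$ for $k\geq2$, and $\sum(|\mathbf j|^2-3)^{-2}$ over $\mathbf j\ne(1,1,1)$ converges. Hence $\tau=O(V^{2\alpha_1})$. Since $E_1-\mu\asymp1/V$, also $\tau\ge\nu_2\asymp V^{2\alpha_1}$. Thus $\kappa=0$. Theorems \ref{basic}(3) and \ref{fluct}(1) show that the sum is of order $\tau^2/\nu_1\asymp V^{4\alpha_1-1}$.

Let $\alpha_1=1/2$. Along any subsequence with $\nu_1/V\to a_1$ we have $a_1>0$ and $a_k^{-1}=a_1^{-1}+\beta\pi^2(k^2-1)/2$. These values are distinct, so the sum is of order $V$ by Theorem \ref{type}(4).

Let $\alpha_1>1/2$. The upper bound is Theorem \ref{basic}(3). Among the levels $(j,1,1)$ consider those with $\nu_k\ge3\nu_1/4$ and those with $\nu_1/4\le\nu_k\le\nu_1/2$. Each group has of the order of $V^{\alpha_1}\nu_1^{-1/2}\asymp V/\nu_1$ members. Since $\tau^2\le n(1+\nu_1)$, each group has $\sum v_k\asymp V\nu_1\asymp\tau^2$, and $\kappa=\infty$. In one of the groups $|\bar\nu-\nu_k|\ge\nu_1/8$ throughout, so (\ref{edge}) gives a lower bound of order $\nu_1$.
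\end{proof}

\section{Conclusion}

(a) The agreement between the types of BEC found in \cite{PZ} does not depend on the container. Any grand-canonical statement about which states are macroscopically occupied is also a canonical one. For example, the second critical density of \cite{B,BZ} is the same in both ensembles. Since (\ref{main}) holds for each spectrum separately, it applies equally to traps and to each realization of a random potential.

(b) The amounts of condensate in the individual states differ exactly when two macroscopically occupied levels have unequal grand-canonical densities. This always happens for BEC of type II. Fixing the particle number then moves condensate from the lower to the higher of these levels and preserves the total. In the thermodynamic limit a level can lose at most the fraction $1-c_*$ of its grand-canonical occupation and gain at most the fraction $C_*-1$.

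(c) We have not optimized the error terms in (\ref{main}), nor the constant $1/2$. The constant $2$ cannot be lowered if all $n$ are allowed: for $n=1$ and two levels, $n_2/\nu_2\to2$ as $E_2\to\infty$. We do not know whether $n_k\ge c_*\nu_k$ holds for every $n$ with no error term.

\end{document}
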